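\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[left=2cm,right=2cm,bottom=3cm,top=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Epi}{Epi}
\DeclareMathOperator{\iso}{Iso}
\DeclareMathOperator{\ball}{Ball}
\DeclareMathOperator{\St}{Star}
\newcommand{\G}{\mathbb G}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\vep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\con}{\subseteq}
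\newcommand{\rest}{\upharpoonright}
\newcommand{\nrm}[1]{\|#1\|}
\newcommand{\ninf}{\mathbf n_\infty}

\begin{document}

\title[Polynomial Ramsey numbers and the L\'evy property]{Polynomial Ramsey numbers for Banach spaces and the L\'evy property of the isometry group of the Gurarij space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barto\v sov\'a, Lopez-Abad, Lupini and Mbombo derived the approximate Ramsey property of the spaces $\ell_\infty^n$ from the Dual Ramsey Theorem, and concluded that the isometry group of the Gurarij space $\G$ is extremely amenable. We strengthen both results. The Ramsey number for $\vep$-stabilizing a coloring of the embeddings of $\ell_\infty^d$ on a copy of $\ell_\infty^m$ is bounded by a polynomial in $m$ of degree $O(d/\vep)$, and this degree is optimal up to an absolute constant. The same upper bound holds for pointed simplices. The group $\iso(\G)$ is a L\'evy group, as witnessed by a chain of finite subgroups. In particular it has a dense locally finite subgroup, which answers a question of Etedadialiabadi and Gao. The infinite-dimensional form of the Ramsey property fails, since $\G$ is not oscillation stable.

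The upper bounds come from a dimension-free maximal inequality for tensor powers of Markov kernels.
\end{abstract}

\maketitle

\section{Introduction}

A topological group is \emph{extremely amenable} if it fixes a point whenever it acts continuously on a nonempty compact Hausdorff space. Gromov and Milman \cite{GM} proved that this is the case for \emph{L\'evy groups}, which are approximated by a chain of compact subgroups whose Haar measures concentrate. The unitary group of $\ell_2$ is an example \cite{GM}, and so are the isometry group of the Urysohn space \cite{Pe} and the universal valued Abelian groups of Niemiec \cite{CL}. The L\'evy property is strictly stronger than extreme amenability: the order automorphisms of $\mathbb Q$ form an extremely amenable group with no nontrivial compact subgroup. For automorphism groups of homogeneous structures, extreme amenability itself amounts to a Ramsey property, by the correspondence of Kechris, Pestov and Todorcevic \cite{KPT} and its metric version due to Melleray and Tsankov \cite{MT}.

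The main theorem of Barto\v sov\'a, Lopez-Abad, Lupini and Mbombo \cite{BLLM} states that the group $\iso(\G)$ of surjective linear isometries of the Gurarij space is extremely amenable. They prove it in its Ramsey form: for all $d\le m$, $r$ and $\vep>0$ there is $n$ such that every $r$-coloring of the isometric embeddings $\ell_\infty^d\to\ell_\infty^n$ is constant, up to perturbations of size $\vep$, on the embeddings into some copy of $\ell_\infty^m$. Let $\ninf(d,m,r,\vep)$ be the least such $n$. The argument has since been adapted to operator spaces \cite{BLLM2}, and the spaces $\ell_p^n$ with $p<\infty$ have been treated by concentration of measure \cite{FLMT}.

The proof in \cite{BLLM} bounds $\ninf$ by a Graham--Rothschild number \cite{GR}. A random coloring shows that this bound grows at least exponentially in $m$, and the general estimates for it that we know of, which go back to Shelah \cite{Sh}, are of tower type or worse. The case $d=1$ also follows from the $c_0$ theorem of Gowers \cite{Go92}, whose finite forms were estimated by Tyros \cite{Ty} and Ojeda-Aristizabal \cite{OA}. The latter paper also gives a much smaller bound for the stabilization of Lipschitz functions on the sphere of $\ell_\infty^n$. We are not aware of an earlier polynomial bound, even for $d=1$.

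In this paper we prove that
\begin{equation}\label{eq:main}
\Bigl\lfloor \frac md\Bigr\rfloor^{d/(200\vep)}<\ninf(d,m,r,\vep)\le
\Bigl\lceil\Bigl(r\Bigl(\frac{2m}{d\vep}\Bigr)^{d}\Bigr)^{200/\vep}\Bigr\rceil .
\end{equation}
The upper bound holds for all $0<\vep\le1$, and with any $d$-dimensional subspace of $\ell_\infty^m$ in place of $\ell_\infty^d$ (Theorem \ref{thm:upper}). The lower bound holds when $r\ge2$, $m\ge 1000d$ and $\vep\le 1/50$ (Theorem \ref{thm:lower}). So the Ramsey numbers grow polynomially in $m$, with an exponent of exact order $d/\vep$. The upper bound also applies to the Ramsey property of pointed simplices, from which the universal minimal flow of the automorphism group of the Poulsen simplex is computed in \cite{BLLM}.

On the dynamical side, we prove that $\iso(\G)$ is a L\'evy group, and that the approximating subgroups can be taken finite (Theorem \ref{thm:levy}). This answers the question of Etedadialiabadi and Gao \cite[Question 3]{EG} whether $\iso(\G)$ has a dense locally finite subgroup. Melleray and Tsankov \cite{MT} had proposed to approach $\iso(\G)$ by concentration on $\ell_1$-sums, following Pestov's work on the Urysohn space \cite{Pe}, but left open the extension property for partial isometries that this requires. We follow their scheme and supply a suitable extension property in Lemma \ref{lem:eppa}.

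One might also hope for an infinite-dimensional strengthening of the Ramsey property. Oscillation stability holds for $c_0$ \cite{Go92}, for the Urysohn sphere \cite{NS} and, for weak*-Borel colorings, for $\ell_\infty$ \cite{BRHK}. We show that it fails for $\G$ (Theorem \ref{thm:osc}).

Our main tool for \eqref{eq:main} is an approximate version of the Dual Ramsey Theorem, with a probabilistic proof. The copy of $\ell_\infty^m$ is given by a random matrix in which rows become geometrically rarer as their norm increases. Vectors with geometrically growing level sets are a classical device in the local theory of Banach spaces \cite{Go89,ORS}, and the idea of replacing a row by a slightly shorter one is already used in \cite{BLLM}. The difficulty is that exponentially many embeddings have to be controlled at once, which is too many for a union bound. A maximal inequality (Lemma \ref{lem:max}) takes the place of the union bound.

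Section \ref{sec:ramsey} is devoted to the Ramsey numbers of Banach spaces. We state the results in Subsection \ref{ss:statements}, prove the upper bound in Subsections \ref{ss:dual}--\ref{ss:stars}, and prove the lower bound in Subsection \ref{ss:lower}. Section \ref{sec:simplices} treats simplices. Section \ref{sec:gurarij}, which uses none of the preceding results, contains the L\'evy property and the failure of oscillation stability.

\section{The Ramsey numbers of Banach spaces}\label{sec:ramsey}

In this section we establish the two inequalities in \eqref{eq:main}. Throughout the paper the scalar field $\F$ is $\R$ or $\mathbb C$.

\subsection{Colorings and Ramsey numbers}\label{ss:statements}

We keep the notation of \cite{BLLM}. For $\de\ge0$, the set $\Emb_\de(X,Y)$ consists of the linear maps $T:X\to Y$ with $\nrm x/(1+\de)\le\nrm{Tx}\le\nrm x$ for all $x$, and $\Emb(X,Y):=\Emb_0(X,Y)$. If $A$ is a set of operators, $(A)_\vep$ is the set of operators within norm distance $\vep$ of some element of $A$. An \emph{$r$-coloring} is an arbitrary map into a set with $r$ elements. A set is \emph{$\vep$-monochromatic} if it lies in $(A)_\vep$ for some color class $A$.

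\begin{definition}
For $1\le d\le m$, let $\ninf(d,m,r,\vep)$ be the least $n$ such that for every $r$-coloring of $\Emb(\ell_\infty^d,\ell_\infty^n)$ there is $T\in\Emb(\ell_\infty^m,\ell_\infty^n)$ with $T\circ\Emb(\ell_\infty^d,\ell_\infty^m)$ $\vep$-monochromatic.
\end{definition}

We prove the upper bound in a stable form, in which one copy of $\ell_\infty^m$ serves for all $\de$.

\begin{theorem}\label{thm:upper}
Let $X$ be a subspace of $\ell_\infty^m$ of dimension $d\ge1$, let $r\ge1$ and $0<\vep\le1$, and suppose that
\begin{equation}\label{eq:n}
n\ge\Bigl(r\Bigl(\frac{2m}{d\vep}\Bigr)^{d}\Bigr)^{200/\vep}.
\end{equation}
For every $r$-coloring of $\Emb(X,\ell_\infty^n)$ there are a color class $A$ and $T\in\Emb(\ell_\infty^m,\ell_\infty^n)$ such that
\[
T\circ\Emb_\de(X,\ell_\infty^m)\con(A)_{\de+\vep}\qquad\text{for every }\de\ge0 .
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
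If $m\ge1000d$ and $0<\vep\le1/50$, then $\ninf(d,m,2,\vep)>\lfloor m/d\rfloor^{d/(200\vep)}$.
\end{theorem}

Taking logarithms in the two theorems gives the following.

\begin{corollary}\label{cor:order}
There are absolute constants $c,C>0$ such that, whenever $0<\vep\le10^{-3}$, $m\ge d/\vep$ and $2\le r\le(m/d)^d$,
\[
c\,\frac d\vep\log\frac md\le\log\ninf(d,m,r,\vep)\le C\,\frac d\vep\log\frac md .
\]
\end{corollary}

The range of a $1$-Lipschitz real function on $\Emb(X,\ell_\infty^n)$ is covered by $\lceil2/\vep\rceil\le(2/\vep)^2$ intervals of length $\vep$. So Theorem \ref{thm:upper} also applies to continuous colorings.

\begin{corollary}
Let $X$ and $\vep$ be as in Theorem \ref{thm:upper}, and let $n\ge(2m/(d\vep))^{600d/\vep}$. Every $1$-Lipschitz function $\Emb(X,\ell_\infty^n)\to\R$ has oscillation at most $3\vep$ on $T\circ\Emb(X,\ell_\infty^m)$ for some $T\in\Emb(\ell_\infty^m,\ell_\infty^n)$.
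\end{corollary}

\begin{remark}
Our bounds do not determine the dependence on $r$ when $r$ is very large. For fixed $d,m,r$ and $\vep\to0$, the two estimates of $\log\ninf$ differ by a factor of order $\log(1/\vep)$.
\end{remark}

\subsection{An approximate dual Ramsey theorem}\label{ss:dual}

The next statement replaces the Graham--Rothschild theorem. We write $d_{\mathrm H}$ for the Hausdorff distance.

\begin{proposition}\label{prop:dual}
Let $E$ be a normed space, and let $U$ and $V\con\ball(E)$ be finite nonempty sets. Let $k,r\ge1$ be integers, set $a:=k\max\{|U|,|V|\}+1$, and suppose that $n\ge(32ra^2)^{k+1}$. Let $\mathcal W$ be the set of tuples in $([0,1]\cdot V)^n$ in which every element of $V$ occurs. For every $r$-coloring of $\mathcal W$ there are a color class $A$ and a sequence $(s_i,u_i)_{i=1}^n$ in $[0,1]\times U$ such that:
\begin{enumerate}[1)]
\item for each $u\in U$, the pair $(1,u)$ occurs in the sequence;
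\item for each map $q:U\to E$ there is $y\in A$ with $\max_i\nrm{s_iq(u_i)-y_i}\le d_{\mathrm H}(q(U),V)+1/k$.
\end{enumerate}
\end{proposition}

We postpone the proof to Subsection \ref{ss:stars} and first deduce the upper bound. Let $(e_i)$ denote the unit vectors. We identify an operator $S:X\to\ell_\infty^n$ with the tuple of its \emph{rows} $S^*e_i\in X^*$. The norm of $S$ is the largest norm of a row.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Set $k:=\lceil2/\vep\rceil$ and $s:=\min\{2d,m\}$. Let $\Sigma$ be the set of vectors in $\ball(\ell_1^m)$ with at most $s$ nonzero coordinates. Choose an $\vep/2$-dense subset $U$ of $\Sigma$ containing $e_1,\dots,e_m$. Choose an $\vep/2$-dense subset $V$ of $\ball(X^*)$ containing the restrictions to $X$ of the $m$ coordinate functionals. By the usual volume estimate we can arrange that
\[
|U|,|V|\le m+\binom ms\Bigl(\frac5\vep\Bigr)^{4d}.
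\]
Put $L:=(2m/(d\vep))^d\ge2$. Then $m\le L$, $\binom ms\le(em/d)^{2d}\le L^4$, $(5/\vep)^{4d}\le L^{12}$ and $k+1\le4/\vep\le L^2$. Hence $a\le L^{19}$ and $(32ra^2)^{k+1}\le(rL^{43})^{4/\vep}\le n$, so Proposition \ref{prop:dual} applies with $E=X^*$.

A tuple in $\mathcal W$ has its entries in $\ball(X^*)$ and lists all the coordinate functionals. Therefore $\mathcal W\con\Emb(X,\ell_\infty^n)$, and the given coloring restricts to $\mathcal W$. Let $A$ and $(s_i,u_i)_i$ be given by the proposition, and let $T:\ell_\infty^m\to\ell_\infty^n$ have rows $s_iu_i$. By 1), $T$ is an isometric embedding.

Fix $J\in\Emb_\de(X,\ell_\infty^m)$ and put $K:=J^*(\ball(\ell_1^m))$. By the Hahn--Banach theorem,
\[
(1+\de)^{-1}\ball(X^*)\con K\con\ball(X^*).
\]
The body $K$ is the convex hull of the vectors $\zeta J^*e_l$ with $|\zeta|=1$, in a space of real dimension at most $2d$. By Carath\'eodory's theorem, applied in a supporting hyperplane, each boundary point of $K$ is a convex combination of at most $2d$ of these vectors. It follows by scaling that $K=J^*(\Sigma)$. Thus every point of $V$ is within $\de+\vep/2$ of $J^*(U)$, while every point of $J^*(U)$ is within $\vep/2$ of $V$. The rows of $T\circ J$ are $s_iJ^*u_i$, so 2) with $q=J^*\rest U$ gives $S\in A$ with $\nrm{T\circ J-S}\le\de+\vep/2+1/k\le\de+\vep$.
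\end{proof}

\subsection{A maximal inequality for couplings}\label{ss:max}

Let $(\Omega,\nu)$ and $(M,\mu)$ be finite probability spaces in which all points have positive mass. A \emph{coupling} is a probability measure $P$ on $\Omega\times M$ with marginals $\nu$ and $\mu$. For a coupling $P$, a function $g:M^n\to\R$ and $t\in\Omega^n$, put
\[
\chi^2(P):=\sum_{\omega,z}\frac{P(\omega,z)^2}{\nu(\omega)\mu(z)}-1,
\qquad
P_ng(t):=\sum_{y\in M^n}g(y)\prod_{i=1}^n\frac{P(t_i,y_i)}{\nu(t_i)} .
\]
For a single $P$ with $\chi^2(P)$ small, $P_ng$ is nearly constant in $L_2$, uniformly in $n$. This is the tensorization of maximal correlation \cite{Wi}. We need the same conclusion for all such $P$ simultaneously. It holds because the same $P$ acts in every coordinate.

\begin{lemma}\label{lem:max}
Let $0<\theta<1$, and let $\mathcal P$ be the set of couplings with $|\Omega|\,\chi^2(P)\le\theta$. For all $n$ and $g:M^n\to\R$,
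\[
\int\sup_{P\in\mathcal P}\Bigl|P_ng(t)-\int g\,d\mu^n\Bigr|^2d\nu^n(t)\le\frac\theta{1-\theta}\int g^2\,d\mu^n .
\]
\end{lemma}

\begin{proof}
Choose orthonormal bases $(h_\alpha)_{0\le\alpha<|\Omega|}$ and $(f_\beta)_{0\le\beta<|M|}$ of the real spaces $L_2(\nu)$ and $L_2(\mu)$, with $h_0=1$ and $f_0=1$. The conditions on the marginals and Parseval's identity give
\[
\frac{P(\omega,z)}{\nu(\omega)\mu(z)}=1+\sum_{\alpha,\beta\ge1}c_{\alpha\beta}\,h_\alpha(\omega)f_\beta(z),
\qquad\sum_{\alpha,\beta\ge1}c_{\alpha\beta}^2=\chi^2(P).
\]
Let $\bar\alpha$ and $\bar\beta$ range over $l$-tuples of nonzero indices. For $I=\{i_1<\dots<i_l\}\con\{1,\dots,n\}$ put $h_{I,\bar\alpha}(t):=\prod_jh_{\alpha_j}(t_{i_j})$ and $f_{I,\bar\beta}(y):=\prod_jf_{\beta_j}(y_{i_j})$. As $l$, $I$ and the tuples vary, these functions form orthonormal systems in $L_2(\nu^n)$ and $L_2(\mu^n)$. Define
\[
G_{\bar\alpha,\bar\beta}:=\sum_{|I|=l}\langle g,f_{I,\bar\beta}\rangle\,h_{I,\bar\alpha}.
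\]
These functions do not depend on $P$. Expanding the product in the definition of $P_ng$, we get
\[
P_ng-\int g\,d\mu^n=\sum_{l=1}^n\sum_{\bar\alpha,\bar\beta}c_{\alpha_1\beta_1}\cdots c_{\alpha_l\beta_l}\,G_{\bar\alpha,\bar\beta}.
\]
By the Cauchy--Schwarz inequality, at every point of $\Omega^n$,
\[
\Bigl|P_ng-\int g\,d\mu^n\Bigr|^2\le
\Bigl(\sum_{l=1}^n\bigl(|\Omega|\,\chi^2(P)\bigr)^l\Bigr)
\Bigl(\sum_{l=1}^n|\Omega|^{-l}\sum_{\bar\alpha,\bar\beta}G_{\bar\alpha,\bar\beta}^2\Bigr).
\]
For $P\in\mathcal P$ the first factor is at most $\theta/(1-\theta)$. The second factor does not involve $P$. There are fewer than $|\Omega|^l$ tuples $\bar\alpha$ of length $l$, so its integral is at most $\sum_{l}\sum_{\bar\beta}\sum_{|I|=l}\langle g,f_{I,\bar\beta}\rangle^2\le\int g^2\,d\mu^n$.
\end{proof}

\subsection{Couplings of stars}\label{ss:stars}

We now build couplings with small $\chi^2$ that move each point only a little. Given a finite nonempty set $U$, let $\St_k(U)$ be $\{0,\dots,k\}\times U$ with all the points $(0,u)$ identified to a single \emph{root} $o$. The \emph{height} of $(j,u)$ is $j$.

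Let $\Omega:=\St_k(U)$ and $M:=\St_k(V)$. Suppose that both have at most $a$ points, and let $0<\la\le1/(2a)$. Define probability measures $\nu$ on $\Omega$ and $\mu$ on $M$ by giving mass $\la^j$ to each point of height $j\ge1$, and the remaining mass to the root. Each root has mass at least $1-a\la\ge1/2$.

\begin{lemma}\label{lem:coupling}
For all maps $\varphi:U\to V$ and $\psi:V\to U$ there is a coupling $P$ of $\nu$ and $\mu$ with $\chi^2(P)\le4a\la$ that is supported on $(o,o)$ and the pairs
\[
\bigl((j,u),(j-1,\varphi(u))\bigr),\qquad\bigl((j-1,\psi(v)),(j,v)\bigr)\qquad(1\le j\le k,\ u\in U,\ v\in V).
\]
\end{lemma}

\begin{proof}
We work in the disjoint union of $\Omega$ and $M$. For $j\ge1$, the \emph{parent} of $(j,u)\in\Omega$ is $(j-1,\varphi(u))\in M$, and the parent of $(j,v)\in M$ is $(j-1,\psi(v))\in\Omega$. Each point has at most $a$ children. For $z$ of height $j\ge1$ define, by downward induction on $j$,
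\[
w(z):=\la^j-\sum_{z'\text{ a child of }z}w(z').
\]
Since $a\la^{j+1}\le\la^j$, induction shows that $0\le w(z)\le\la^j$. Give mass $w(z)$ to the pair in $\Omega\times M$ formed by $z$ and its parent. The marginals are now correct except at the roots, each of which has received at most $a\la\le1/2$. So the deficits at the two roots are nonnegative. They are equal, because the two marginals have the same total mass. Placing this deficit on $(o,o)$ gives a coupling $P$.

In the sum defining $\chi^2(P)$, the pair $(o,o)$ contributes at most $1$, as $P(o,o)\le\min\{\nu(o),\mu(o)\}$. A point of height $j\ge 1$ and its parent contribute at most $\la^{2j}/(\la^j\cdot\la^{j-1}/2)=2\la$, and there are fewer than $2a$ such pairs.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dual}]
Take $\Omega,M,\nu,\mu$ as above with $\la:=1/(32ra^2)$. Every point has mass at least $\la^k$, and $n\ge\la^{-k-1}$. So a random tuple in $(\Omega^n,\nu^n)$ or in $(M^n,\mu^n)$ omits some point with probability at most
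\[
a\exp(-n\la^k)\le a\exp(-1/\la)\le a\la<1/2 .
\]
The map $(j,v)\mapsto(j/k)v$, applied coordinatewise, sends the tuples in $M^n$ that omit no point into $\mathcal W$. Hence the preimage $A'\con M^n$ of some color class $A$ satisfies $\mu^n(A')\ge1/(2r)$.

Apply Lemma \ref{lem:max} to the indicator function $g$ of $A'$, with $\theta:=4a^2\la=1/(8r)$. By Markov's inequality,
\[
\nu^n\{t:\ P_ng(t)=0\text{ for some }P\in\mathcal P\}\le\frac{\theta}{(1-\theta)\,\mu^n(A')}\le\frac27 .
\]
We can therefore fix $t\in\Omega^n$ that omits no point and has $P_ng(t)>0$ for all $P\in\mathcal P$. Write $t_i=(j_i,u_i)$ and $s_i:=j_i/k$. Then 1) holds.

Given $q:U\to E$, let $\eta:=d_{\mathrm H}(q(U),V)$. Choose $\varphi$ and $\psi$ with $\nrm{q(u)-\varphi(u)}\le\eta$ and $\nrm{q(\psi(v))-v}\le\eta$ for all $u$ and $v$. The coupling $P$ of Lemma \ref{lem:coupling} belongs to $\mathcal P$. As $P_ng(t)>0$, there is $z\in A'$ with $P(t_i,z_i)>0$ for every $i$. Each pair in the support of $P$ can be written as $((j,u),(j',v))$ with $|j-j'|\le1$ and $\nrm{q(u)-v}\le\eta$, and then
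\[
\Bigl\|\frac jkq(u)-\frac{j'}kv\Bigr\|\le\eta+\frac1k .
\]
The left-hand side does not depend on how the roots are represented. So the image $y\in A$ of $z$ satisfies 2).
\end{proof}

\subsection{The lower bound}\label{ss:lower}

The coloring will depend on a weighted count of the rows whose mass is spread evenly over the $d$ coordinates.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $b:=\lfloor m/d\rfloor\ge1000$, and suppose that $n\le b^{d/(200\vep)}$. Put $D:=(d/4)\log b$ and $\beta:=2(D+\log n)$. Both $D$ and $\log n$ are at most $D/(50\vep)$, so $\beta\le2D/(25\vep)$. For $y\in\ell_1^d$, and for $S\in\Emb(\ell_\infty^d,\ell_\infty^n)$ with rows $y_1,\dots,y_n$, define
\[
h(y):=\sum_{j=1}^d\min\{|y(j)|,1/d\},\qquad Z(S):=\sum_{i=1}^ne^{\beta h(y_i)},\qquad F(S):=\frac1\beta\log Z(S).
\]
The function $h$ is $1$-Lipschitz, and hence so is $F$. We color $S$ by the parity of $\lfloor F(S)/(3\vep)\rfloor$.

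Fix $T\in\Emb(\ell_\infty^m,\ell_\infty^n)$, with rows $t_1,\dots,t_n\in\ball(\ell_1^m)$. Let $Z_+$ and $Z_-$ be the maximum and the minimum of $Z$ on $T\circ\Emb(\ell_\infty^d,\ell_\infty^m)$. Choose disjoint sets $B_1,\dots,B_d\con\{1,\dots,m\}$ of size $b$, and put
\[
h^*(t):=\sum_{j=1}^d\min\Bigl\{\max_{l\in B_j}|t(l)|,\,1/d\Bigr\},\qquad Z^*:=\sum_{i=1}^ne^{\beta h^*(t_i)} .
\]

\begin{claim}
$Z_+\ge e^\beta$ and $Z_+\ge2^{-d}Z^*$.
\end{claim}
\begin{proof}[Proof of Claim]
Since $\nrm{Te_{d+1}}=1$, some row of $T$ is a unimodular multiple of $e_{d+1}$. If $J$ has rows $e_1,\dots,e_d,(1/d,\dots,1/d),0,\dots,0$, then $h=1$ on the corresponding row of $T\circ J$. This proves the first inequality.

For the second, let $Je_j:=\sum_{l\in B_j}\sigma_le_l$, with independent uniform signs $\sigma_l$. For any $t$, the $d$ events $|\sum_{l\in B_j}\sigma_lt(l)|\ge\max_{l\in B_j}|t(l)|$ are independent. Each has probability at least $1/2$, as one sees by flipping the sign of the largest term. So $h(J^*t_i)\ge h^*(t_i)$ with probability at least $2^{-d}$, and the expectation of $Z(T\circ J)$ is at least $2^{-d}Z^*$.
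\end{proof}

\begin{claim}
$Z_-\le e^db^{-d/2}Z^*+ne^{\beta/2}$.
\end{claim}
\begin{proof}[Proof of Claim]
Let $Je_j:=e_{l_j}$, with $l_j\in B_j$ uniform and independent. Fix $t\in\ball(\ell_1^m)$. The variables $\xi_j:=\min\{d|t(l_j)|,1\}$ are independent, their sum is $d\,h(J^*t)$, and the sum of their expectations is at most $d/b$. Since $b^\xi\le1+b\xi$ on $[0,1]$, the expectation of $b^{\sum_j\xi_j}$ is at most $e^d$. Thus $h(J^*t)\ge1/2$ with probability at most $e^db^{-d/2}$. We always have $h(J^*t)\le h^*(t)$, so the expectation of $e^{\beta h(J^*t)}$ is at most $e^db^{-d/2}e^{\beta h^*(t)}+e^{\beta/2}$. Now sum over the rows of $T$.
\end{proof}

Since $b\ge(2e)^4$, the two claims give
\[
\frac{Z_-}{Z_+}\le\Bigl(\frac{2e}{\sqrt b}\Bigr)^d+ne^{-\beta/2}\le2e^{-D}.
\]
As $D\ge2\log2$, the oscillation of $F$ on $T\circ\Emb(\ell_\infty^d,\ell_\infty^m)$ is at least $D/(2\beta)\ge25\vep/4>6\vep$.

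The set $\Emb(\ell_\infty^d,\ell_\infty^m)$ is path connected. Indeed, a contraction belongs to it exactly when its rows include unimodular multiples of $e_1,\dots,e_d$. While $d$ such rows are kept fixed, the others can move freely in $\ball(\ell_1^d)$. Since $m\ge3d$, we can move $d$ free rows with indices greater than $d$ to $e_1,\dots,e_d$, then move the first $d$ rows to $e_1,\dots,e_d$, and finally move all the other rows to $0$.

So the values of $F$ on $T\circ\Emb(\ell_\infty^d,\ell_\infty^m)$ fill an interval of length greater than $6\vep$. This interval contains $3\vep(l+1/2)$ for two consecutive integers $l$. The $\vep$-ball around an embedding with $F=3\vep(l+1/2)$ only meets the color $l$ modulo $2$. Therefore $T\circ\Emb(\ell_\infty^d,\ell_\infty^m)$ is not $\vep$-monochromatic.
\end{proof}

\section{The Ramsey numbers of Choquet simplices}\label{sec:simplices}

Proposition \ref{prop:dual} assumes no symmetry, so it also applies to pointed simplices. We realize the $n$-dimensional simplex $\Delta_n$ as the convex hull of $0,e_1,\dots,e_n$ in the real space $\ell_1^n$, with $0$ as the distinguished vertex. Let $\Epi_0(\Delta_n,\Delta_d)$ be the set of affine surjections $\Delta_n\to\Delta_d$ that fix $0$, with the uniform metric. The metric used in \cite{BLLM}, which is computed in barycentric coordinates, lies between this one and its double.

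\begin{theorem}\label{thm:simplex}
Let $1\le d\le m$, $r\ge1$ and $0<\vep\le1$, and let $n$ satisfy \eqref{eq:n}. For every $r$-coloring of $\Epi_0(\Delta_n,\Delta_d)$ there is $\gamma\in\Epi_0(\Delta_n,\Delta_m)$ with $\Epi_0(\Delta_m,\Delta_d)\circ\gamma$ $\vep$-monochromatic.
\end{theorem}

\begin{proof}
The map $Q\mapsto(Qe_i)_{i}$ identifies $\Epi_0(\Delta_n,\Delta_d)$ isometrically with the set of tuples in $(\Delta_d)^n$ in which $e_1,\dots,e_d$ all occur, under the maximum metric. Let $\Sigma$ be the set of points of $\Delta_m$ with at most $d$ nonzero coordinates. Choose $\vep/2$-dense sets $U\con\Sigma$ and $V\con\Delta_d$ that contain the unit vectors and have at most $m+\binom md(5/\vep)^d$ elements. The count in the proof of Theorem \ref{thm:upper} shows that Proposition \ref{prop:dual} applies with $E=\ell_1^d$ and $k=\lceil2/\vep\rceil$. Here $\mathcal W\con\Epi_0(\Delta_n,\Delta_d)$.

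Let $\gamma$ be the linear map with $\gamma(e_i):=s_iu_i$. By 1), it belongs to $\Epi_0(\Delta_n,\Delta_m)$. Each $Q\in\Epi_0(\Delta_m,\Delta_d)$ is the restriction of a linear contraction and satisfies $Q(\Sigma)=\Delta_d$, so $d_{\mathrm H}(Q(U),V)\le\vep/2$. By 2), $Q\circ\gamma\in(A)_\vep$.
\end{proof}

\section{The Gurarij space and its isometry group}\label{sec:gurarij}

In this section we prove the L\'evy property of $\iso(\G)$, and then show that $\G$ is not oscillation stable.

A separable Banach space $E$ has the \emph{Gurarij property} if, for all finite-dimensional $X\con Y$ and $\vep>0$, every isometric embedding $X\to E$ extends to a linear map $Y\to E$ that preserves norms up to a factor $1+\vep$. Up to isometry, $\G$ is the only such space, and it contains an isometric copy of every separable Banach space \cite{Lu,KS}; see \cite{Lup} for complex scalars. The group $\iso(\G)$ carries the strong operator topology.

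A Polish group is a \emph{L\'evy group} if it has an increasing sequence of compact subgroups $H_k$, with dense union, whose Haar probability measures $m_k$ \emph{concentrate}. This means that $m_k(H_k\cap A_kO)\to1$ for every neighborhood $O$ of the identity and all Borel sets $A_k\con H_k$ with $\liminf m_k(A_k)>0$.

\begin{theorem}\label{thm:levy}
The group $\iso(\G)$ is a L\'evy group, and the subgroups $H_k$ can be taken finite. In particular, $\iso(\G)$ has a dense locally finite subgroup.
\end{theorem}

By \cite{GM}, this gives a proof of the extreme amenability of $\iso(\G)$ that involves no Ramsey theory.

\subsection{Extensions of partial isometries}

By a \emph{finite action} we mean a pair $(E,\Gamma)$, where $E$ is a finite-dimensional normed space and $\Gamma$ is a finite group acting on $E$ by linear isometries, not necessarily faithfully. A finite action $(E',\Gamma')$ \emph{extends} $(E,\Gamma)$ if $\Gamma$ is a subgroup of $\Gamma'$ and $E$ is isometrically and $\Gamma$-equivariantly embedded in $E'$. We regard this embedding as an inclusion. The first lemma is the usual amalgamation of normed spaces, made equivariant.

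\begin{lemma}\label{lem:absorb}
Let $(E,\Gamma)$ be a finite action and let $F\supseteq E$ be a finite-dimensional normed space. There are an extension $(E',\Gamma)$ and an isometric embedding $F\to E'$ that is the identity on $E$.
\end{lemma}

\begin{proof}
Let $\Gamma$ act on $E\oplus_1\ell_1(\Gamma,F)$ by $h\cdot(x,(f_g)_g):=(hx,(f_{h^{-1}g})_g)$. The subspace
\[
N:=\Bigl\{\Bigl(\sum_ggx_g,\,(-x_g)_g\Bigr):\ x_g\in E\Bigr\}
\]
is invariant. Let $E'$ be the quotient by $N$. Map $E$ into $E'$ through the first summand, and map $F$ into $E'$ through the coordinate $g=1$ of the second. These two contractions agree on $E$, and the first is equivariant. The second is isometric, because for $f\in F$ and $x_g\in E$,
\[
\Bigl\|\sum_ggx_g\Bigr\|+\nrm{f-x_1}+\sum_{g\ne1}\nrm{x_g}\ge\nrm{x_1}+\nrm{f-x_1}\ge\nrm f.\qedhere
\]
\end{proof}

As in \cite{Pe}, the next proof passes from a free product to a finite quotient. For normed spaces this is made possible by multiplying orbits by a slowly varying cutoff. The error is measured in a supremum norm, so no F\o lner condition is needed.

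\begin{lemma}\label{lem:eppa}
Let $(E,\Gamma)$ be a finite action, $X$ a subspace of $E$, $\de>0$ and $f\in\Emb_\de(X,E)$. There are an extension $(E',\Gamma')$ and $\gamma\in\Gamma'$ with $\nrm{\gamma\rest X-f}\le2\de$.
\end{lemma}

\begin{proof}
We first correct $f$ to an isometric embedding, as in \cite[Lemma 2.1]{KS}. Give $E\oplus X$ the norm
\[
\nrm{(e,x)}:=\inf_{z\in X}\bigl(\nrm{e-fz}+\nrm z+\de\nrm{x-z}\bigr).
\]
Since $(1-\de)\nrm z\le\nrm{fz}\le\nrm z$, the maps $e\mapsto(e,0)$ and $p:x\mapsto(fx,x)$ are isometric. Also $\nrm{px-(fx,0)}\le\de\nrm x$. By Lemma \ref{lem:absorb} we may enlarge $E$ and assume that $p\in\Emb(X,E)$. It remains to approximate $p$ within $\de$.

Next we extend $p$ exactly, in an infinite-dimensional space. Let $I:=\ball(E^*)\times\R$, and embed $E$ isometrically in $W:=\ell_\infty(I)$ by $x(\phi,s):=\phi(x)$. The formula $(h\xi)(\phi,s):=\xi(\phi\circ h,s)$ extends the action of $\Gamma$ to $W$. By the Hahn--Banach theorem, both $\rho_0(\phi,s):=\phi\rest X$ and $\rho_1(\phi,s):=\phi\circ p$ map $I$ onto $\ball(X^*)$. All their fibers have the cardinality of the continuum, so there is a permutation $\sigma$ of $I$ with $\rho_0\circ\sigma=\rho_1$. The surjective isometry $\xi\mapsto\xi\circ\sigma$ of $W$ extends $p$. We obtain an isometric action on $W$ of the free product $\Lambda:=\Gamma*\langle\tau\rangle$, where $\tau$ has infinite order and $\tau x=px$ for $x\in X$.

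For $g\in\Lambda$, let $|g|$ be the least number of letters $\tau^{\pm1}$ in a word over $\Gamma\cup\{\tau^{\pm1}\}$ that represents $g$. Fix an integer $k\ge1/\de$, and put
\[
w(g):=\max\{0,\,1-|g|/k\},\qquad B:=\{g\in\Lambda:\ |g|\le k\}.
\]
The set $B$ is finite and contains $\Gamma$. The group $\Lambda$ has a free subgroup of finite index, so it is residually finite. Choose a homomorphism $\pi$ from $\Lambda$ to a finite group $\Gamma'$ that is injective on $B$, and identify $\Gamma$ with $\pi(\Gamma)$. Let $W_0\con W$ be the span of the spaces $g^{-1}E$ with $g\in B$. Let $E':=\ell_\infty(\Gamma',W_0)$, on which $\Gamma'$ acts by left translation of the index. Define $\iota:E\to E'$ by
\[
\iota(x)(\pi(g)):=w(g)\,g^{-1}x\quad(g\in B),\qquad\iota(x):=0\text{ outside }\pi(B).
\]
This is an isometric embedding, since $0\le w\le1=w(1)$.

Let $h\in\Gamma\cup\{\tau\}$. Left multiplication by $h$ maps the support of $w$ into $B$. Hence $\pi(h)\iota(x)$ vanishes outside $\pi(B)$, and
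\[
\bigl(\pi(h)\iota(x)\bigr)(\pi(g))=w(h^{-1}g)\,g^{-1}hx\qquad(g\in B).
\]
For $h\in\Gamma$ we have $w(h^{-1}g)=w(g)$, so $\iota$ is $\Gamma$-equivariant. For $h=\tau$ we have $|w(\tau^{-1}g)-w(g)|\le1/k$, so $\nrm{\pi(\tau)\iota(x)-\iota(px)}\le\de\nrm x$ for $x\in X$. Take $\gamma:=\pi(\tau)$.
\end{proof}

\subsection{The L\'evy property}

We use the following form of concentration \cite[Proposition 2.1.1]{Ta}. Let $A$ be a set of measure $\alpha>0$ in the $N$-th power of a finite probability space. Then the points at normalized Hamming distance at least $t$ from $A$ have measure at most $\alpha^{-1}e^{-t^2N}$.

\begin{proof}[Proof of Theorem \ref{thm:levy}]
We construct a chain of finite actions $(E_k,\Gamma_k)$, starting from $(\F,\{1\})$. Once $E_l$ has been defined, we list the following countably many tasks.
\begin{enumerate}[a)]
\item For each $n$, consider the norms on $E_l\oplus\F^n$ that extend the norm of $E_l$, and choose a countable family of them that is dense for uniform convergence on compact sets. For each norm in this family, the task is to embed the resulting space isometrically in some $E_k$, by a map that is the identity on $E_l$.
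\item For each $j\le l$ and each rational $\de>0$, choose a countable dense subset of $\Emb_\de(E_j,E_l)$. For each $f$ in this subset, the task is to find $\gamma$ in some $\Gamma_k$ with $\nrm{\gamma\rest E_j-f}\le2\de$.
\end{enumerate}
We schedule one task at each step, in such a way that every task listed for $E_l$ is treated at some step $k\ge l$.

At step $k$ we first extend $(E_k,\Gamma_k)$ to a finite action $(E_k',\Gamma_k')$ in which the scheduled task is done. For a task of type a), we amalgamate the given space with $E_k$ over $E_l$ and apply Lemma \ref{lem:absorb}. For a task of type b), we apply Lemma \ref{lem:eppa}. We then put
\[
E_{k+1}:=(E_k')^{k+1},\qquad\nrm{(x_0,\dots,x_k)}:=\frac1{k+1}\sum_{i=0}^k\nrm{x_i},\qquad\Gamma_{k+1}:=(\Gamma_k')^{k+1},
\]
with the coordinatewise action. This extends $(E_k',\Gamma_k')$ through the diagonal embeddings.

Let $E$ be the completion of $\bigcup_kE_k$. Each $\Gamma_k$ acts compatibly on all the later spaces, and hence on $E$. Let $H_k$ be its image in $\iso(E)$. The groups $H_k$ are finite and increasing. The next three claims complete the proof.

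\begin{claim}
$E$ has the Gurarij property.
\end{claim}
\begin{proof}[Proof of Claim]
Let $X$ be a common subspace of $E$ and of a finite-dimensional space $Y$, and let $\de>0$. A small finite-rank perturbation of the identity gives a linear automorphism $u$ of $E$ with $\nrm u,\nrm{u^{-1}}\le1+\de$ and $u(X)\con E_l$ for some $l$. Put $X':=u^{-1}(E_l)$, and let $Y'$ be a finite-dimensional amalgam of $Y$ and $X'$ over $X$. Give $Y'$ the new norm whose unit ball is the convex hull of
\[
(1+\de)^{-1}\ball(Y')\cup u^{-1}(\ball(E_l)).
\]
This norm is within a factor $1+\de$ of the old one, and it makes $u:X'\to E_l$ an isometry. By the tasks of type a), $u\rest X'$ extends to a linear map $v:Y'\to E$ that preserves the new norm up to a factor $1+\de$. Then $u^{-1}\circ v\rest Y$ is the identity on $X$ and preserves the original norm up to a factor $(1+\de)^3$.
\end{proof}

\begin{claim}
$\bigcup_kH_k$ is dense in $\iso(E)$.
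\end{claim}
\begin{proof}[Proof of Claim]
Fix $g\in\iso(E)$, an index $j$ and a rational $0<\de\le1$. For some $l\ge j$ there is a linear map $f_0:E_j\to E_l$ within $\de/4$ of $g\rest E_j$. The map $f_0/(1+\de/4)$ belongs to $\Emb_\de(E_j,E_l)$ and is within $\de/2$ of $g\rest E_j$. So a task of type b) yields $\gamma\in\bigcup_kH_k$ with $\nrm{(\gamma-g)\rest E_j}\le3\de$.
\end{proof}

\begin{claim}
The uniform measures $m_k$ on $H_k$ concentrate.
\end{claim}
\begin{proof}[Proof of Claim]
The sets $O=\{g:\nrm{(g-\mathrm{Id})\rest E_j}\le2t\}$, with $j\ge0$ and $t>0$, form a neighborhood base at the identity. Let $k\ge j$, and let $\gamma,\gamma'\in\Gamma_{k+1}$ be at normalized Hamming distance at most $t$. A vector $x\in E_j$ lies on the diagonal of $E_{k+1}$, so
\[
\nrm{\gamma x-\gamma'x}=\frac1{k+1}\sum_{i=0}^k\nrm{\gamma_ix-\gamma_i'x}\le2t\nrm x .
\]
Thus the image of $\gamma^{-1}\gamma'$ belongs to $O$. The measure $m_{k+1}$ is the image of the uniform measure on $\Gamma_{k+1}$, which is a product measure. Hence every nonempty $A\con H_{k+1}$ satisfies
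\[
m_{k+1}(H_{k+1}\cap AO)\ge1-\frac{e^{-t^2(k+1)}}{m_{k+1}(A)}.\qedhere
\]
\end{proof}
So $E$ is isometric to $\G$, and the groups $H_k$ witness the L\'evy property of its isometry group.
\end{proof}

\subsection{Failure of oscillation stability}

A Banach space $E$ is \emph{oscillation stable} if every uniformly continuous map from its unit sphere to a compact metric space has arbitrarily small oscillation on the spheres of suitable subspaces isometric to $E$; see \cite{BRHK}. For $\G$, this would be the infinite-dimensional version of the case $d=1$ of the approximate Ramsey property.

\begin{theorem}\label{thm:osc}
On the unit sphere of every separable Banach space $E$ there is a $3$-Lipschitz real function whose oscillation is at least $1/6$ on the sphere of each subspace that contains isometric copies of both $c_0$ and $\ell_1$. In particular, neither $\G$ nor $C[0,1]$ is oscillation stable.
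\end{theorem}

\begin{proof}
Regard $E$ as a subspace of $C(K)$ for a compact metric space $(K,\rho)$. For $\tau>0$ define the seminorms
\[
\omega_\tau(f):=\max_{\rho(s,t)\le\tau}|f(s)-f(t)|,\qquad b_\tau(f):=\max_{\rho(s,t)\le\tau}|2f(s)-f(t)| .
\]
Both are nondecreasing in $\tau$ and bounded by $3\nrm f$. So
\[
\Phi(f):=\sup_{\tau>0}\,\min\{b_\tau(f)-1,\ 1/3-\omega_\tau(f)\}
\]
is $3$-Lipschitz. Fix $\eta>0$. It suffices to find a unit vector with $\Phi\le2\eta$ in each copy of $c_0$, and a unit vector with $\Phi\ge1/6-\eta$ in each copy of $\ell_1$.

Let $(u_n)_{n\ge1}$ be isometrically equivalent to the unit basis of $c_0$, so that $|u_n|+|u_{n'}|\le1$ on $K$ for $n\ne n'$. Choose $\tau$ with $\omega_\tau(u_1)\le\eta$, and points $s_n$ with $|u_n(s_n)|=1$. By compactness there are distinct $n,n'\ge2$ with $\rho(s_n,s_{n'})\le\tau$. The unit vector $f:=u_1+u_n/3$ has $|f(s_n)|=1/3$ and $f(s_{n'})=0$, so $\omega_\tau(f)\ge1/3$. If $\rho(s,t)\le\tau$, then $|u_n(s)|\le1-|u_1(s)|$ and $|u_n(t)|\le1-|u_1(s)|+\eta$, so
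\[
|2f(s)-f(t)|\le|u_1(s)|+\eta+\tfrac13\bigl(2|u_n(s)|+|u_n(t)|\bigr)\le1+2\eta .
\]
Thus the first term of the minimum is at most $2\eta$ at all scales up to $\tau$, and the second is at most $0$ at all larger scales. Hence $\Phi(f)\le2\eta$.

Now let $(w_n)_{n\ge1}$ be isometrically equivalent to the unit basis of $\ell_1$. Every signed sum of $w_1,\dots,w_N$ has norm $N$. By compactness, for each $n\ge2$ there are $t_n\in K$ and a unimodular scalar $\zeta_n$ with $w_n(t_n)=-\zeta_n$ and $w_l(t_n)=\zeta_n$ for all $l\ne n$. Choose $\tau$ with $\omega_\tau(w_1)\le\eta$, and distinct $n,n'\ge2$ with $\rho(t_n,t_{n'})\le\tau$. The unit vector $g:=(11w_1+w_n)/12$ has $|g(t_{n'})|=1$ and $|g(t_n)|=5/6$, so $b_\tau(g)\ge7/6$. Also $\omega_\tau(g)\le\eta+1/6$. Hence $\Phi(g)\ge1/6-\eta$.
\end{proof}

\end{document}
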